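\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage[square]{natbib}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rw}{\Rightarrow}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frF}{\mathfrak{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\yon}{\mathsf{y}}
\newcommand{\mult}{\mathsf{m}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\tbelow}{\ll_{\mT}}
\newcommand{\TOP}{\mathsf{Top}}
\newcommand{\Frm}[1]{\mathsf{Frm}_{\wedge,#1}}
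\newcommand{\SLat}[1]{\mathsf{SLat}_{\wedge,#1}}
\newcommand{\Spl}[1]{\mathsf{Spl}(#1)}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Distributive spaces and strongly compact cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hofmann proved, for $\alpha\in\{0,1,\omega,\Omega\}$, that an algebra for the monad of $\alpha$-prime filters of opens is distributive precisely when it satisfies a disconnectedness condition. We determine the exact range of this theorem: for an uncountable regular cardinal $\alpha$, it holds if and only if $\alpha$ is strongly compact. We also show that adding an interpolation axiom yields a characterisation of distributive spaces for every submonad of the filter monad which contains the completely prime filters, and that the duality with frames holds for all regular cardinals.
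\end{abstract}

\maketitle

\section*{Introduction}

A complete lattice is completely distributive when the formation of suprema of down-sets has a left adjoint \citep{FW90}. If one reads ``filter of opens'' for ``down-set'' and ``smallest limit point'' for ``supremum'', this becomes the notion of \emph{distributive space} of \citep{Hof13a}. There is one such notion for each submonad $\mT$ of the filter monad on $\TOP$. In particular there is one for each member of the chain
\[
 \mF_0\supseteq\mF_1\supseteq\mF_\omega\supseteq\mF_{\omega_1}\supseteq\mF_{\omega_2}\supseteq\dots\supseteq\mF_\Omega,
\]
where $\mF_\alpha$ consists of the filters which are prime with respect to unions of fewer than $\alpha$ opens. For the first three members and the last one, \citet[Theorem 3.7]{Hof13b} found the following elementary description:
\begin{equation}\tag{H}\label{H}
 \text{$\mT$-distributive}\iff\text{sober, $\mT$-core-compact, $\mT$-stable and $\mT$-disconnected.}
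\end{equation}
This is a relative of Gleason's description of the projective compact Hausdorff spaces as the extremally disconnected ones \citep{Gle58}. Further results on distributive spaces for the filter and the prime filter monad were obtained in \citep{HN14,HS17}, and the whole chain is considered in \citep{CS17} in connection with Kan-injectivity. To our knowledge, \eqref{H} has not been decided for any uncountable cardinal $\alpha$. Hofmann's proof does not apply there since, apart from the trivial case $\alpha=\Omega$, it relies on the functor preserving surjections.

In this paper we settle all remaining cases. Our main result, Theorem~\ref{thm:main}, states that
\begin{center}
\emph{for $\alpha$ uncountable and regular, \eqref{H} holds for $\mF_\alpha$ if and only if $\alpha$ is strongly compact.}
\end{center}
Thus \eqref{H} fails for $\alpha=\omega_1$, and the existence of a fifth case of Hofmann's theorem is equivalent to a large cardinal axiom. We also identify what is missing in general. By Theorem~\ref{thm:Tdist}, once the $\mT$-below relation is required to interpolate, \eqref{H} is valid for \emph{every} monad between $\mF_\Omega$ and $\mF_0$.

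Most of the work goes into the counterexample, which occupies Sections~\ref{sec:cubes} and~\ref{sec:example}. In the last section we observe that the duality with frames of \citep[Theorem 4.2]{Hof13b} behaves differently: it extends to every regular cardinal, by essentially the original argument. We work in ZFC throughout.

\section{Filter monads on $\TOP$}

Our conventions are those of \citep{Hof13b}. The frame of opens of a space $X$ is $\calO X$, and $\calO(x)$ is the filter of open neighbourhoods of $x$. Points are ordered by
\[
 x\le x'\iff\calO(x')\subseteq\calO(x),
\]
so that open sets are down-closed. Continuous maps are ordered point-wise, and $f\dashv g$ means $1\le g\cdot f$ and $f\cdot g\le 1$.

A \emph{submonad} $\mT=(T,\yon,\mult)$ \emph{of the filter monad} selects for each space $X$ a set $TX$ of filters on $\calO X$. It carries the topology with base $A^\#=\{\frf\in TX\mid A\in\frf\}$ ($A\in\calO X$), and the formulas
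\[
 Tf(\frf)=\{B\mid f^{-1}(B)\in\frf\},\qquad \yon_X(x)=\calO(x),\qquad \mult_X(\frF)=\{A\mid A^\#\in\frF\}
\]
are required to define maps $TX\to TY$ (for $f:X\to Y$ continuous), $X\to TX$ and $TTX\to TX$. In $TX$ one has $\frf\le\frg$ if and only if $\frf\supseteq\frg$. \emph{From now on, $\mT$ is a submonad of the filter monad such that each $TX$ contains all completely prime filters.}

Given a cardinal $\alpha$, we call a set or a family \emph{small} if its size is less than $\alpha$. A filter $\frf$ is an \emph{$\alpha$-filter} if every small family of opens with union in $\frf$ has a member in $\frf$. The $\alpha$-filters form a monad $\mF_\alpha$ of the above kind. For $\alpha=0,1,\omega$ one obtains all, the proper and the prime filters respectively, and $\mF_\Omega$ denotes the monad of completely prime filters. An example outside this chain is given by the Scott-open filters.

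If $\frf\in A^\#$, then $\yon_X^{-1}(A^\#)=A\in\frf$. Hence $T\yon_X\le\yon_{TX}$, that is, $\mT$ is of Kock-Z\"oberlein type. We use the following standard consequence (see \citep{Koc95,EF99}): the algebra structures on $X$ are exactly the continuous maps $l:TX\to X$ with $l\cdot\yon_X=1_X$. If such a map exists, then $X$ is T$_0$ and $l(\frf)$ is the smallest limit point of $\frf$, where $x$ is a limit point of $\frf$ if $\calO(x)\subseteq\frf$.

\section{Cocomplete spaces}

We first check that the description of algebras in \citep[Proposition 2.6]{Hof13b}, whose proof goes back to \citet{Sim82}, is available in our generality. All notions in the next definition except the last are taken from \citep{Hof13b}.

\begin{definition}
For opens $U,V$ of a space $X$, write $U\tbelow V$ if each $\frf\in U^\#$ has a limit point in $V$. The space $X$ is
\begin{itemize}
\item \emph{$\mT$-core-compact} if, whenever $U\in\calO(x)$, some $V\in\calO(x)$ satisfies $V\tbelow U$;
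\item \emph{$\mT$-stable} if $X\tbelow X$, and $V_1\tbelow U_1$, $V_2\tbelow U_2$ imply $V_1\cap V_2\tbelow U_1\cap U_2$;
\item \emph{$\mT$-interpolative} if, whenever $U\tbelow V$, some open $W$ satisfies $U\tbelow W\tbelow V$.
\end{itemize}
\end{definition}

For a $\mT$-algebra $(X,l)$ and $A\in\calO X$ we put $\mu(A)=l(A^\#)$. Then $\mu$ is monotone and $A\subseteq\mu(A)$. Because opens are down-closed,
\begin{equation}\label{eq:below}
 U\tbelow V\iff\mu(U)\subseteq V.
\end{equation}

\begin{proposition}\label{prop:alg}
The $\mT$-algebras are the sober, $\mT$-core-compact and $\mT$-stable spaces.
\end{proposition}
\begin{proof}
Let $(X,l)$ be an algebra. By \eqref{eq:below}, $X$ is $\mT$-stable, and continuity of $l$ at the filters $\calO(x)$ gives $\mT$-core-compactness. Let $\frf$ be completely prime. Each $U\in\frf$ is the union of the opens $V\tbelow U$; one of them lies in $\frf$, and so $l(\frf)\in U$. Therefore $\frf=\calO(l(\frf))$, and $X$ is sober.

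Conversely, suppose that $X$ has the three properties and let $\frf\in TX$. The set $C$ of limit points of $\frf$ is closed, and it is non-empty as $X\tbelow X$. If opens $U_1,U_2$ both meet $C$, there are $V_i\in\frf$ with $V_i\tbelow U_i$, so by stability $U_1\cap U_2$ meets $C$. Thus $C$ is irreducible; let $l(\frf)$ be its generic point. Clearly $l\cdot\yon_X=1_X$. Given $U\in\calO(l(\frf))$, any $V\in\calO(l(\frf))$ with $V\tbelow U$ satisfies $\frf\in V^\#\subseteq l^{-1}(U)$. Hence $l$ is continuous.
\end{proof}

\section{Distributive spaces}

A $\mT$-algebra $(X,l)$ is \emph{$\mT$-distributive} if $l$ has a left adjoint in $\TOP$, and it is \emph{$\mT$-disconnected} if $\mu(A)$ is open for all $A\in\calO X$. Since every $\frf\in TX$ contains the open neighbourhoods of $l(\frf)$, in any algebra we have (compare \citep[Lemma 3.3]{Hof13b})
\begin{equation}\label{eq:frob}
 A\cap\mu(B)\subseteq\mu(A\cap B)\qquad(A,B\in\calO X).
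\end{equation}

\begin{lemma}\label{lem:nec}
A $\mT$-distributive space is $\mT$-disconnected and satisfies $\mu\mu=\mu$.
\end{lemma}
\begin{proof}
Let $t\dashv l$. Then $l\cdot t=1_X$ because $l$ is surjective, and $\frf\subseteq t(l(\frf))$ for all $\frf\in TX$. Consequently $\mu(A)=t^{-1}(A^\#)$, which is open. Suppose now that $\mu(A)\in\frf\in TX$, and consider
\[
 \frg=\mult_X(Tt(\frf))=\{B\in\calO X\mid\mu(B)\in\frf\}\in TX.
\]
As $A\in\frg$, we have $l(\frg)\in\mu(A)$. For $U\in\calO(l(\frg))$ choose $V\in\calO(l(\frg))$ with $\mu(V)\subseteq U$; then $V\in\frg$ and therefore $U\in\frf$. So $l(\frg)$ is a limit point of $\frf$, whence $l(\frf)\le l(\frg)$ and $l(\frf)\in\mu(A)$.
\end{proof}

\begin{lemma}\label{lem:equiv}
For a $\mT$-disconnected algebra $X$, the following assertions are equivalent.
\begin{enumerate}
\item $X$ is $\mT$-distributive.
\item $X$ is $\mT$-interpolative.
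\item $\mu\mu=\mu$.
\item $\mu(A\cap B)=\mu(A)\cap\mu(B)$ for all $A,B\in\calO X$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have just seen (1)$\Rw$(3). Under (3), $U\tbelow V$ gives $U\tbelow\mu(U)\tbelow V$. Under (2), there is an open $W$ with $A\tbelow W\tbelow\mu(A)$, and then $\mu\mu(A)\subseteq\mu(W)\subseteq\mu(A)$. So (2) and (3) are equivalent. Applying \eqref{eq:frob} twice we get $\mu(A)\cap\mu(B)\subseteq\mu\mu(A\cap B)$, which proves (3)$\Rw$(4).

Assume (4) and put $t(x)=\{A\in\calO X\mid x\in\mu(A)\}$. The point is to show that $t(x)\in TX$. A basic open $A^\#$ meets the non-empty fibre $l^{-1}(x)$ exactly when $x\in\mu(A)$, so (4) says that this fibre is irreducible. The opens of $TX$ which meet it therefore form a completely prime filter $\frF$. By our assumption on $\mT$ we have $\frF\in TTX$, and $t(x)=\mult_X(\frF)\in TX$.

The map $t$ is continuous since $t^{-1}(A^\#)=\mu(A)$, and $t\cdot l\le 1$ since $\frf\subseteq t(l(\frf))$. Finally, for $U\in\calO(l(t(x)))$ choose $V\in\calO(l(t(x)))$ with $\mu(V)\subseteq U$. Then $V\in t(x)$, so $x\in U$. This shows $1\le l\cdot t$.
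\end{proof}

Together with Proposition~\ref{prop:alg}, these lemmas give:

\begin{theorem}\label{thm:Tdist}
Let $\mT$ be any submonad of the filter monad which contains the completely prime filters. The $\mT$-distributive spaces are exactly the sober, $\mT$-core-compact, $\mT$-stable, $\mT$-disconnected and $\mT$-interpolative spaces.
\end{theorem}

The question is now when the last condition may be omitted. Recall that an uncountable regular cardinal $\alpha$ is \emph{strongly compact} if every proper $\alpha$-complete filter of subsets of any set is contained in an $\alpha$-complete ultrafilter. Here $\alpha$-complete means closed under small intersections. Of course, $\omega$ has this extension property too.

\begin{proposition}\label{prop:sc}
Let $\mT=\mF_\alpha$, where $\alpha$ is $\omega$ or strongly compact. Then every $\mT$-core-compact space is $\mT$-interpolative.
\end{proposition}
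\begin{proof}
Let $U\tbelow V$. For $x\in V$ choose opens with $x\in W_x\tbelow W'_x\tbelow V$. Suppose that no small family of the sets $W_x$ covers $U$. Then $U$ and the complements of the $W_x$ generate a proper $\alpha$-complete filter, which lies in an $\alpha$-complete ultrafilter. The open members of this ultrafilter form an $\alpha$-filter which contains $U$ and has no limit point in $V$, a contradiction.

Hence $U\subseteq\bigcup_{x\in I}W_x$ for a small $I\subseteq V$; put $W=\bigcup_{x\in I}W'_x$. An $\alpha$-filter containing $U$ contains some $W_x$ with $x\in I$, and one containing $W$ contains some $W'_x$. Therefore $U\tbelow W\tbelow V$.
\end{proof}

For arbitrary $\alpha$, interpolation is still automatic in two important classes of disconnected algebras.

\begin{proposition}\label{prop:T1}
Let $\alpha$ be uncountable and regular, and let $X$ be an $\mF_\alpha$-disconnected algebra. If $X$ is T$_1$, or if the opens $A$ with $\mu(A)=A$ form a base, then $X$ is $\mF_\alpha$-distributive.
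\end{proposition}
\begin{proof}
Put $\nu(A)=\bigcup_{n<\omega}\mu^n(A)$. Like $\mu$, the map $\nu$ preserves small unions. It preserves finite intersections because \eqref{eq:frob} yields $\mu^m(A)\cap\mu^n(B)\subseteq\mu^{m+n}(A\cap B)$. So $\frf_x=\{A\mid x\in\nu(A)\}$ is an $\alpha$-filter containing $\calO(x)$, and $l(\frf_x)\le x$. In the T$_1$ case this means $l(\frf_x)=x$. Equality holds in the second case as well, since $l(\frf_x)\in A=\mu(A)$ implies $A\in\frf_x$ and thus $x\in\nu(A)=A$. It follows that $\nu(A)\subseteq\mu(A)$ for all $A$, and Lemma~\ref{lem:equiv} applies.
\end{proof}

\section{Filters on cubes}\label{sec:cubes}

In this section we compute the limits of all $\alpha$-filters on the spaces from which the counterexample will be assembled. We fix uncountable regular cardinals $\alpha\le\lambda$.

A \emph{cube} is a product $P=(\lambda+1)^k\times2^N$, where $k<\omega$, $N$ is a set, $2=\{0,1\}$ is discrete and the opens of $\lambda+1$ are its down-closed subsets. We order $(\lambda+1)^k$ coordinate-wise. A base of $P$ is given by the \emph{boxes}
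\[
 B(\gamma,s)=\{(\delta,r)\in P\mid\delta\le\gamma,\ s\subseteq r\},
\]
where $\gamma\in(\lambda+1)^k$ and $s$ is a finite partial function from $N$ to $2$.

We need a second topology on $P$, the \emph{fine} one. It is the product of the following topologies. On $\lambda+1$ we take as base the intervals $(\delta,\gamma]$ and the singletons of ordinals of cofinality less than $\alpha$ (including $0$ and the successors). On $2^N$ we take as base the sets obtained by fixing a small set of coordinates. For $\gamma\in(\lambda+1)^k$, let $D(\gamma)$ be the set of all $\delta\in(\lambda+1)^k$ such that
\[
 \delta_i<\gamma_i\ \text{ if }\cf\gamma_i\ge\alpha,\qquad\qquad\delta_i=\gamma_i\ \text{ if }\cf\gamma_i<\alpha.
\]
Then a base of fine neighbourhoods of $z=(\gamma,r)$ consists of the sets
\[
 W(z;\delta,E)=\{(\gamma',r')\mid\delta\le\gamma'\le\gamma,\ r'|_E=r|_E\}\qquad(\delta\in D(\gamma),\ E\subseteq N\text{ small}).
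\]
Every small subset of $D(\gamma)$ has an upper bound in $D(\gamma)$, so the fine neighbourhoods of $z$ are closed under small intersections. We write $\cl A$ for the \emph{fine} closure of $A$ in $P$; by what we just said, it preserves small unions. Boxes are finely open and finely closed. Without qualification, ``open'' and ``$\alpha$-filter'' always refer to the first topology.

Call $K\subseteq P$ \emph{thick} if $(\gamma,r)\in K$ implies $(\gamma',r')\in K$ whenever $\gamma'\le\gamma$ and $r'$ differs from $r$ in finitely many places. The next lemma adapts the classical countable-support arguments for Cantor cubes; compare the theory of Moscow spaces \citep{Arh00}.

\begin{lemma}\label{lem:closure}
Let $A$ and $A'$ be open in $P$.
\begin{enumerate}
\item $\cl A$ is open.
\item $\cl{A\cap A'}=\cl A\cap\cl{A'}$.
\item If $K$ is thick and finely closed, then $\cl{K\cap A}=K\cap\cl A$.
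\end{enumerate}
\end{lemma}
\begin{proof}
Say that a finite partial function $t$ is a \emph{root of $A$ at $\gamma$} if, for each $\delta\in D(\gamma)$ and each small $E\subseteq N$, there is a finite $s$ with
\[
 B(\delta,s)\subseteq A\qquad\text{and}\qquad s|_E\subseteq t.
\]
We claim that $z=(\gamma,r)$ lies in $\cl A$ if and only if some finite $t\subseteq r$ is a root of $A$ at $\gamma$. If $t\subseteq r$ is a root, then each $s$ as above is compatible with $r|_E$, so $B(\delta,s)$ meets $W(z;\delta,E)$; hence $z\in\cl A$.

Conversely, let $z\in\cl A$ and suppose that each finite $t\subseteq r$ fails to be a root, as shown by a pair $(\delta_t,E_t)$. Closing off in $\omega$ steps, we find a set $E\subseteq N$ such that $E_t\subseteq E$ for all finite $t\subseteq r|_E$; it is small because $\alpha$ is uncountable and regular. Let $\delta\in D(\gamma)$ be an upper bound of the corresponding $\delta_t$. Pick $(\gamma',r')\in A\cap W(z;\delta,E)$ and a finite $s\subseteq r'$ with $B(\gamma',s)\subseteq A$. Then $t=s|_E$ is a finite part of $r|_E$, and we have $B(\delta_t,s)\subseteq A$ and $s|_{E_t}\subseteq t$. This contradicts the choice of $(\delta_t,E_t)$ and proves the claim.

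(1) If $\gamma'\le\gamma$, each element of $D(\gamma')$ is below an element of $D(\gamma)$. So a root $t$ of $A$ at $\gamma$ is also a root at $\gamma'$, and the claim gives $B(\gamma,t)\subseteq\cl A$.

(2) Let $t,t'\subseteq r$ be roots at $\gamma$ of $A$ and $A'$ respectively. Let $\delta\in D(\gamma)$ and let $E$ be small; we may assume $\dom t'\subseteq E$. Choose first $s$ and then $s'$ such that
\[
 B(\delta,s)\subseteq A,\quad s|_E\subseteq t,\qquad\qquad B(\delta,s')\subseteq A',\quad s'|_{E\cup\dom s}\subseteq t'.
\]
Any $n\in\dom s\cap\dom s'$ lies in $\dom t'\subseteq E$, so $s(n)=r(n)=s'(n)$. Thus $s\cup s'$ is a function, with $B(\delta,s\cup s')\subseteq A\cap A'$ and $(s\cup s')|_E\subseteq t\cup t'$. Hence $t\cup t'$ is a root of $A\cap A'$ at $\gamma$, which gives the non-trivial inclusion.

(3) Let $z=(\gamma,r)\in K\cap\cl A$. Given $\delta$ and $E$, pick $(\gamma',r')\in A\cap W(z;\delta,E)$ and a finite $s\subseteq r'$ with $B(\gamma',s)\subseteq A$. Let $r''$ agree with $s$ on $\dom s$ and with $r$ elsewhere. Then $(\gamma',r'')\in K\cap A\cap W(z;\delta,E)$. The other inclusion is clear.
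\end{proof}

Let $\frf$ be an $\alpha$-filter on a subspace $S$ of $P$. For each $i$, let $\gamma_i$ be the least ordinal with $\{(\gamma',r')\in S\mid\gamma'_i\le\gamma_i\}\in\frf$. For each $n\in N$, let $r(n)$ be the unique value with $\{(\gamma',r')\in S\mid r'(n)=r(n)\}\in\frf$. Then $\sigma(\frf)=(\gamma,r)$ is the unique point of $P$ such that
\begin{equation}\label{eq:sigma}
 \sigma(\frf)\in B\iff B\cap S\in\frf\qquad\text{for all boxes $B$.}
\end{equation}

\begin{lemma}\label{lem:limits}
Let $K\subseteq P$ be thick and finely closed, let $S$ be open in $K$ and let $A$ be open in $S$. Then $\cl A$ is an open subset of $K$, and
\[
 \cl A=\{\sigma(\frf)\mid\text{$\frf$ is an $\alpha$-filter on $S$ with $A\in\frf$}\}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:closure}, fine closure is a map $\calO S\to\calO K$ which preserves binary intersections, and we know that it preserves small unions. So, for $z\in\cl A$, the set $\frf=\{C\in\calO S\mid z\in\cl C\}$ is an $\alpha$-filter containing $A$. A box $B$ is finely open and closed and $z\in\cl S$, hence $z\in\cl{B\cap S}$ if and only if $z\in B$. Therefore $\sigma(\frf)=z$.

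Conversely, let $\frf$ be an $\alpha$-filter with $A\in\frf$, put $z=(\gamma,r)=\sigma(\frf)$, and consider $W=W(z;\delta,E)$. The set $(S\cap B(\gamma,\varnothing))\setminus W$ is covered by the small family of opens
\[
 \{(\gamma',r')\in S\mid r'(n)\ne r(n)\}\quad(n\in E),\qquad\qquad\{(\gamma',r')\in S\mid\gamma'_i<\delta_i\}\quad(1\le i\le k).
\]
None of them belongs to $\frf$. For those of the first kind this is clear. For the second kind it follows from the minimality of $\gamma_i$: either $\delta_i<\gamma_i$, or $\cf\gamma_i<\alpha$ and the set is a small union of sets $\{\gamma'_i\le\beta\}$ with $\beta<\gamma_i$. So this family does not cover $A\cap B(\gamma,\varnothing)\in\frf$, and $A$ meets $W$.
\end{proof}

\section{Disconnected spaces which are not distributive}\label{sec:example}

We rely on the following theorem of \citet{Ket72}: \emph{an uncountable regular cardinal $\alpha$ is strongly compact if and only if every regular $\lambda\ge\alpha$ carries a uniform $\alpha$-complete ultrafilter.} For regular $\lambda$, uniform means that the ultrafilter contains all final segments $[\delta,\lambda)$.

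Until Theorem~\ref{thm:main}, let $\alpha$ be an uncountable regular cardinal which is not strongly compact, and let $\mT=\mF_\alpha$. We fix a regular $\lambda\ge\alpha$ without a uniform $\alpha$-complete ultrafilter. (If $\alpha$ is not measurable, $\lambda=\alpha$ will do.) We shall construct a $\mT$-disconnected algebra consisting of a sequence of layers and a point at infinity, where each application of $\mu$ advances by just one layer. This overall shape is borrowed from the classical regular spaces which are not completely regular, such as the Tychonoff corkscrew.

The hypothesis on $\lambda$ enters only through the next lemma. Coding ultrafilters by points of a product is a familiar way of relating large cardinals to topology; see \citep{Myc64,Usu19}. Here we repeat every bit infinitely often, so that the code survives finitely many errors.

\begin{lemma}\label{lem:Z}
There are a set $J$ and a thick, finely closed set $Z\subseteq(\lambda+1)\times2^J$ whose projection to $\lambda+1$ is $\{\gamma\mid\gamma<\lambda\}$.
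\end{lemma}
\begin{proof}
Let $J=\mathcal P(\lambda)\times\omega$. Say that $r\in2^J$ \emph{codes $\beta$ on $S\subseteq\lambda$} if the sequence $(r(S,n))_{n<\omega}$ is eventually $1$ in case $\beta\in S$, and eventually $0$ otherwise. Let $Z_0$ consist of the pairs $(\gamma,r)$ for which there is a $\beta$ with $\gamma\le\beta<\lambda$ such that $r$ codes $\beta$ on every $S\subseteq\lambda$. Then $Z_0$ is thick and projects onto $\{\gamma\mid\gamma<\lambda\}$. Put $Z=\cl{Z_0}$.

Flipping finitely many coordinates of $2^J$ is a fine homeomorphism which preserves $Z_0$, and hence $Z$. Let $(\gamma,r)\in Z$ and $\gamma'<\gamma$. Some $\delta\in D(\gamma)$ satisfies $\gamma'\le\delta$. So for each small $E$ there is a point $(\gamma'',r')\in Z_0$ with $\gamma'\le\gamma''$ and $r'|_E=r|_E$, and then $(\gamma',r')\in Z_0$. Therefore $(\gamma',r)\in Z$, and $Z$ is thick.

Suppose that $(\lambda,r)\in Z$, and let $\fru$ be the set of those $S\subseteq\lambda$ for which $r(S,n)$ is eventually $1$. Let $\calS\subseteq\mathcal P(\lambda)$ be small and let $\delta<\lambda$. As $Z_0$ meets $W((\lambda,r);\delta,\calS\times\omega)$, there is a $\beta\in[\delta,\lambda)$ such that $r$ codes $\beta$ on every $S\in\calS$. Thus, on any small family of sets, $\fru$ agrees with the principal ultrafilters of arbitrarily large $\beta<\lambda$. It follows that $\fru$ is a uniform $\alpha$-complete ultrafilter, a contradiction.
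\end{proof}

We think of $(\gamma,r)\in Z$ as saying that $r$ is a \emph{witness} for $\gamma<\lambda$. For $k<\omega$, let $P_k$ be the cube whose points, called \emph{words of length $k$}, are the families
\[
 \bigl((\gamma_i)_{1\le i\le k},\,(r_{ij})_{1\le i<j\le k}\bigr)\qquad\text{with }\gamma_i\le\lambda,\ r_{ij}\in2^J.
\]
In particular, $P_0$ is a singleton. Define subsets of $P_k$ by
\[
 K_k=\{(\gamma_i,r_{ij})\in Z\text{ for all }i<j\},\qquad G_k=\{\gamma_i<\lambda\text{ for all }i\},\qquad X_k=K_k\cap G_k.
\]
The set $K_k$ is thick and finely closed, and $G_k$ is open and finely dense. Hence $\cl{X_k}=K_k$, and Lemma~\ref{lem:limits} applies to $S=X_k$. In a word of $K_k$, every ordinal except the last has a witness. So $K_k\setminus X_k$ consists of the words of $K_k$ with $\gamma_k=\lambda$.

Let $d_i:P_k\to P_{k-1}$ be the projection which deletes the index $i$: it removes $\gamma_i$ and all entries $r_{ij}$, $r_{ji}$, and renumbers the remaining indices in order. It is continuous and finely open, and it maps $K_k$ into $K_{k-1}$ and $X_k$ into $X_{k-1}$. A \emph{subword} is obtained by deleting any number of indices, possibly none. Since precisely the ordinals below $\lambda$ have witnesses,
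\begin{equation}\label{eq:onto}
 d_k(K_k\setminus X_k)=X_{k-1}\qquad(k\ge1).
\end{equation}

We can now define our space. Put
\[
 H_n=\{\infty\}\sqcup\bigsqcup_{k\ge n}X_k\qquad\text{and}\qquad X=H_0,
\]
and write $U_k=U\cap X_k$ for $U\subseteq X$. The opens of $X$ are $\varnothing$ and the sets $U$ such that
\begin{itemize}
\item[(O1)] $U_k$ is open in $X_k$, for every $k$;
\item[(O2)] if $w\in X_{k+1}$ and $d_iw\in U$ for some $i$, then $w\in U$;
\item[(O3)] $H_n\subseteq U$ for some $n$.
\end{itemize}
This is a topology, and all $H_n$ are open. For $C$ open in $X_k$, let $\langle C\rangle$ be the set of words in $X$ having a subword in $C$. Then $\langle C\rangle\cup H_n$ is open for every $n$. In particular $C\cup H_{k+1}$ is open, so $X_k$ is a subspace of $X$.

The only $\alpha$-filter on $X$ which contains every $H_n$ is $\calO(\infty)$, the set of all non-empty opens. Any other $\frf\in TX$ has a \emph{level}, namely the number $k$ with $H_k\in\frf$ and $H_{k+1}\notin\frf$. In this case $\frf_k=\{C\in\calO X_k\mid C\cup H_{k+1}\in\frf\}$ is an $\alpha$-filter on $X_k$. From $U_k\cup H_{k+1}=(U\cap H_k)\cup H_{k+1}$ we obtain
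\begin{equation}\label{eq:level}
 U\in\frf\iff U_k\in\frf_k\qquad(U\in\calO X).
\end{equation}
Conversely, every $\alpha$-filter on $X_k$ arises in this way, with $\frf$ defined by \eqref{eq:level}. Define $\rho:K_k\to X$ by $\rho(z)=z$ for $z\in X_k$ and $\rho(z)=d_kz$ otherwise. By Lemma~\ref{lem:limits} we have $\sigma(\frf_k)\in K_k$, so we may define $l:TX\to X$ by
\[
 l(\calO(\infty))=\infty,\qquad\qquad l(\frf)=\rho(\sigma(\frf_k))\quad\text{if $\frf$ has level $k$.}
\]

\begin{lemma}\label{lem:Xalg}
$(X,l)$ is a $\mT$-algebra.
\end{lemma}
\begin{proof}
For $w\in X_k$, the filter $\calO(w)$ has level $k$ and induces the neighbourhood filter of $w$ in $X_k$. Hence $l\cdot\yon_X=1_X$. It remains to prove that $l$ is continuous, and for this it suffices to show:
\begin{itemize}
\item[(a)] $\calO(l(\frf))\subseteq\frf$ for all $\frf\in TX$;
\item[(b)] for $x\in X$ and $U\in\calO(x)$, there is a $V\in\calO(x)$ with $l(V^\#)\subseteq U$.
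\end{itemize}

(a) We may assume that $\frf$ has a level $k$. Let $z=\sigma(\frf_k)$ and $U\in\calO(\rho(z))$. By \eqref{eq:sigma} and \eqref{eq:level}, we only need a box $B\ni z$ with $B\cap X_k\subseteq U$. If $z\in X_k$, it exists by (O1). Otherwise take a box $B'\ni d_kz$ with $B'\cap X_{k-1}\subseteq U$; then $B=d_k^{-1}(B')$ works by (O2).

(b) Choose $n$ with $H_n\subseteq U$. By the definition of $l$ we have $l(H_{n+1}^\#)\subseteq H_n$, which settles the case $x=\infty$. Let $x=(\gamma,r)\in X_k$, and choose a box $B=B(\gamma,s)\ni x$ with $B\cap X_k\subseteq U$. Note that $B\subseteq G_k$. Put
\[
 V=\langle B\cap X_k\rangle\cup H_{n+1}.
\]
Let $\frg\in V^\#$. We may assume that $\frg$ has a level $m\le n$; put $z=\sigma(\frg_m)$. The set $V\cap X_m\in\frg_m$ is the finite union of the sets $d^{-1}(B)\cap X_m$, where $d:P_m\to P_k$ runs through the subword projections. One of these sets is in $\frg_m$. Since $d^{-1}(B)$ is a box, \eqref{eq:sigma} shows that $z$ has a subword $v\in B\cap K_k=B\cap X_k$. If $z\notin X_m$, then its last ordinal is $\lambda$, so $v$ omits the last index and is a subword of $d_mz$. In either case $v$ is a subword of $\rho(z)=l(\frg)$, and $l(\frg)\in U$ by (O2).
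\end{proof}

By Lemma~\ref{lem:limits}, for each non-empty open $A\subseteq X$ we have $\infty\in\mu(A)$ and
\begin{equation}\label{eq:mu}
 \mu(A)\cap X_k=\bigl(\cl{A_k}\cap X_k\bigr)\ \cup\ d_{k+1}\bigl(\cl{A_{k+1}}\setminus X_{k+1}\bigr).
\end{equation}

\begin{lemma}\label{lem:Xdisc}
$X$ is $\mT$-disconnected.
\end{lemma}
\begin{proof}
We have $\mu(\varnothing)=\varnothing$. Let $A$ be open and non-empty. Since $A\subseteq\mu(A)$, the set $\mu(A)$ satisfies (O3).

To verify (O1), recall that each $\cl{A_k}$ is open in $K_k$. So the first term in \eqref{eq:mu} is open in $X_k$. For the second, let $z=(\gamma,r)\in\cl{A_{k+1}}\setminus X_{k+1}$, and choose a box $B=B(\gamma,s)\ni z$ with $B\cap K_{k+1}\subseteq\cl{A_{k+1}}$. Then $d_{k+1}(B)$ is a box containing $d_{k+1}z$. Given $w\in d_{k+1}(B)\cap X_k$, extend it to a word $z'$ of length $k+1$ by appending the ordinal $\lambda$ and the entries $r_{i,k+1}$ of $z$. The ordinals of $w$ are bounded by those of $z$ and $Z$ is thick, so $z'\in B\cap K_{k+1}$. Therefore $w=d_{k+1}z'$ belongs to the second term, which is thus open.

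Before turning to (O2), we show that
\begin{equation}\label{eq:lift}
 z\in K_{m+1}\ \text{ and }\ d_iz\in\cl{A_m}\qquad\text{imply}\qquad z\in\cl{A_{m+1}}.
\end{equation}
Write $A_m=K_m\cap C$ with $C$ open in $P_m$. As $d_iz\in\cl C$ and $d_i$ is finely open, $z$ lies in the fine closure of $d_i^{-1}(C)$. It also lies in $\cl{G_{m+1}}=P_{m+1}$. By Lemma~\ref{lem:closure}, $z$ is in the fine closure of $K_{m+1}\cap G_{m+1}\cap d_i^{-1}(C)$, and this set is contained in $A_{m+1}$ because $A$ satisfies (O2).

Now let $w\in X_{k+1}$ and $1\le i\le k+1$ with $d_iw\in\mu(A)$. If $d_iw\in\cl{A_k}$, then $w\in\mu(A)$ by \eqref{eq:lift} and \eqref{eq:mu}. Otherwise $d_iw=d_{k+1}z$ for some $z\in\cl{A_{k+1}}\setminus X_{k+1}$. We extend $w$ to a word $z'$ of length $k+2$ with last ordinal $\lambda$, as follows. For $j\ne i$, let $r_{j,k+2}$ be the witness which the last index of $z$ provides for the corresponding ordinal of $d_iw$. Let $r_{i,k+2}$ be any witness for the $i$-th ordinal of $w$. Then
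\[
 z'\in K_{k+2}\setminus X_{k+2},\qquad d_iz'=z,\qquad d_{k+2}z'=w.
\]
By \eqref{eq:lift} we get $z'\in\cl{A_{k+2}}$, and \eqref{eq:mu} gives $w\in\mu(A)$.
\end{proof}

\begin{lemma}\label{lem:Xnot}
$X$ is not $\mT$-distributive.
\end{lemma}
\begin{proof}
From $\cl{X_k}=K_k$, \eqref{eq:onto} and \eqref{eq:mu} we obtain $\mu(H_{n+1})=H_n$ for all $n$. Hence $\mu\mu(H_2)=H_0\ne H_1=\mu(H_2)$, and Lemma~\ref{lem:nec} applies.
\end{proof}

We arrive at our main result.

\begin{theorem}\label{thm:main}
Let $\alpha$ be an infinite regular cardinal and $\mT=\mF_\alpha$. The following assertions are equivalent.
\begin{enumerate}
\item $\alpha=\omega$ or $\alpha$ is strongly compact.
\item Every $\mT$-core-compact space is $\mT$-interpolative.
\item The $\mT$-distributive spaces are exactly the sober, $\mT$-core-compact, $\mT$-stable and $\mT$-disconnected spaces.
\end{enumerate}
\end{theorem}
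\begin{proof}
Proposition~\ref{prop:sc} gives (1)$\Rw$(2), and Theorem~\ref{thm:Tdist} gives (2)$\Rw$(3). If (1) fails, then the space $X$ constructed above violates (3), by Proposition~\ref{prop:alg} and Lemmas~\ref{lem:Xalg}, \ref{lem:Xdisc} and~\ref{lem:Xnot}.
\end{proof}

\begin{corollary}
The characterisation \eqref{H} fails for $\mF_\alpha$ whenever $\alpha$ is an infinite successor cardinal. It holds for some uncountable regular $\alpha$ if and only if a strongly compact cardinal exists.
\end{corollary}

\section{Dualities for all regular cardinals}

In contrast to \eqref{H}, the duality of \citep[Section 4]{Hof13b} needs no hypothesis on $\alpha$. The method below is Hofmann's; we only supply a retraction which works for every $\alpha$.

Let $\alpha$ be an infinite regular cardinal and $\mT=\mF_\alpha$. The category $\SLat{\alpha}$ consists of the ordered sets with finite infima and small suprema, the former distributing over the latter, and of the maps preserving both. Its full subcategory of frames whose elements are separated by $\alpha$-filters is $\Frm{\alpha}$. For $L$ in $\SLat{\alpha}$, let $F_\alpha L$ be the space of $\alpha$-filters of $L$, with base $a^\#=\{\frf\mid a\in\frf\}$ ($a\in L$).

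\begin{lemma}\label{lem:retract}
The objects of $\Frm{\alpha}$ are exactly the retracts in $\SLat{\alpha}$ of the frames $\calO Y$, for $Y$ a topological space.
\end{lemma}
\begin{proof}
Let $s:L\to\calO Y$ and $r:\calO Y\to L$ be morphisms with $r\cdot s=1_L$. Any family $(a_i)$ in $L$ has the supremum $r(\bigcup_is(a_i))$, and $L$ is a frame because $r$ and $s$ preserve finite infima. The $\alpha$-filters $s^{-1}(\calO(y))$, $y\in Y$, separate its elements.

Conversely, for $L$ in $\Frm{\alpha}$, the morphism $L\to\calO(F_\alpha L)$, $a\mapsto a^\#$, is an order-embedding. If $a^\#\subseteq\bigcup_ib_i^\#$, then $a^\#\subseteq(\bigvee_ib_i)^\#$ and hence $a\le\bigvee_ib_i$. So $\bigcup_ib_i^\#\mapsto\bigvee_ib_i$ is a well-defined left inverse. It preserves all suprema and, by the frame law in $L$, finite infima.
\end{proof}

Let $\Spl{\TOP^\mT}$ denote the category of $\mT$-distributive spaces and $\mT$-homomorphisms. Since $\mT$ is of Kock-Z\"oberlein type, its objects are the retracts in $\TOP^\mT$ of free algebras \citep{Koc95,RW04}. Continuous maps $Y\to F_\alpha L$ correspond naturally to morphisms $L\to\calO Y$, and this adjunction induces $\mT$. Its comparison functor $F_\alpha:\SLat{\alpha}^\op\to\TOP^\mT$ is therefore fully faithful on the objects $\calO Y$, which it sends to the free algebras. Idempotents split in both categories, so it restricts to an equivalence between the retracts of the former and the retracts of the latter. With Lemma~\ref{lem:retract} we conclude:

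\begin{theorem}\label{thm:duality}
For every infinite regular cardinal $\alpha$, the functor $F_\alpha$ is an equivalence $\Frm{\alpha}^\op\simeq\Spl{\TOP^{\mF_\alpha}}$.
\end{theorem}

\begin{corollary}
Let $\alpha$ be uncountable and regular. Then $F_\alpha$ embeds $\Frm{\alpha}^\op$ fully into the category of $\mF_\alpha$-disconnected algebras and homomorphisms. This embedding is an equivalence if and only if $\alpha$ is strongly compact.
\end{corollary}

\end{document}
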